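\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\D{\mathbb D}\def\W{\mathbb W}
\def\cH{\mathcal H}\def\cS{\mathcal S}
\def\sF{\mathscr F}\def\sL{\mathscr L}\def\sP{\mathscr P}\def\sB{\mathscr B}
\def\d{\mathrm d}\def\e{\mathrm e}\def\ve{\varepsilon}\def\na{\nabla}\def\si{\sigma}
\def\<{\langle}\def\>{\rangle}
\def\Dom{\mathrm{Dom}\,\delta}
\def\nphi{\|\phi\|_{L^2_\mu}}
\allowdisplaybreaks

\title{\bf A short proof of the Bismut formulas for distribution dependent SDEs with fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

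\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the general Bismut formula of Fan, Huang, Suo and Yuan for the Lions derivative of distribution dependent SDEs driven by a fractional Brownian motion with $H\in(1/2,1)$.
One elementary inequality carries the formula from smooth to bounded measurable test functions, provided the weights are uniformly integrable.
No delayed controls, change of measure or continuity of the weights are needed.
As applications, the non-degenerate and degenerate formulas each follow from a moment bound, without second order derivatives of the drift.
\end{abstract}

\section{Introduction}

Distribution dependent, or McKean--Vlasov, SDEs describe a typical particle in a large system with mean-field interaction; see \cite{Sz}.
The law of the solution is a nonlinear function of the initial law, and its sensitivity is measured by the Lions derivative ($L$-derivative) \cite{Ca}.
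A Bismut formula \cite{Bi,EL} represents such a derivative without differentiating the test function.
For the $L$-derivative and Brownian noise it is due to Ren and Wang \cite{RW}, with extensions to path dependent and singular drifts in \cite{BRW,HSW}.

This paper concerns the equation
\begin{equation}\label{SDE}
\d X_t=b(t,X_t,\sL_{X_t})\,\d t+\si(t)\,\d B^H_t,\qquad t\in[0,T],
\end{equation}
on $\R^d$. Here $\sL_{X_t}$ is the law of $X_t$, $B^H$ is an $l$-dimensional fractional Brownian motion with $H\in(1/2,1)$, and $b,\si$ are Borel functions.
Put $(P_Tf)(\mu)=\E f(X_T^\mu)$, where $X^\mu$ has initial law $\mu$.
The main theorem of Fan, Huang, Suo and Yuan \cite{FHSY} gives general conditions under which, for every bounded measurable $f$, the function $P_Tf$ is $L$-differentiable and
\[
D^L_\phi(P_Tf)(\mu)=\E\big(f(X_T^\mu)\,\delta(h^\phi)\big),
\]
where $\delta(h^\phi)$ is the divergence of a suitable control. They apply it to non-degenerate and degenerate noise.
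(We refer throughout to the arXiv version of May 2021, in which $H>1/2$.)

For smooth $f$ the formula is an integration by parts, so the issue is the passage to measurable $f$.
In \cite{FHSY} this uses controls that vanish up to an arbitrary time $s_0<T$, a conditional integration by parts, the limit $s_0\to T$, and continuity of the weight $\delta(h^\phi)$ under perturbation of the initial law.
The continuity is the most expensive point in the applications: it involves fractional derivatives of differences of perturbed processes, and extra differentiability of $D^Lb$.
Chen and Zhang \cite{CZ} recently removed the extra differentiability in the non-degenerate case, for a more general model with Markovian switching. They handle the perturbed terms by H\"older estimates and a time-splitting argument.
Fan, Huang and Ling \cite{FHL} obtain Bismut formulas by another route, coupling by change of measure, which calls for fractional estimates of the Girsanov drift.

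Our aim is to show that the weights at different initial laws need not be compared at all.
Lemma \ref{key} bounds the error in the Bismut formula by a multiple of $\E|f(X_T^\mu)|$, the tails of the weights and a term of higher order.
We may therefore replace $f$ by a smooth function which is close to it under the single law $\sL_{X_T^\mu}$.
This gives Theorem \ref{main}, and the main theorem of \cite{FHSY} is a special case (Corollary \ref{source}).
In both applications it then suffices to bound one moment of the weight.
We also correct a side assertion of \cite{FHSY}: the degenerate formula holds as stated there, but its weight need not be square integrable (Remark \ref{counter}).

The controls in the applications are those of \cite{FHSY}; constructions of this kind go back to \cite{GW,WZ,Fan,RW}.
Extending a Lipschitz estimate from smooth to measurable test functions through total variation is a standard device (see \cite{PZ}).
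Theorem \ref{main} is also close in spirit to the classical criteria under which weak differentiability of measures implies setwise differentiability (see \cite{Bo}).
No result of these works is used. We rely only on textbook stochastic analysis and the chain rule for the $L$-derivative.

Section 2 fixes notation and contains the one fractional estimate that we need.
Section 3 constructs the solution and its derivatives.
Section 4 proves the general formula and then treats the non-degenerate and degenerate cases.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm of vectors and matrices, $\|\cdot\|_p$ for the norm of $L^p(\P)$, and $C$ for constants that may change from line to line. Throughout, $\alpha=H-1/2\in(0,1/2)$.

\subsection{Fractional integral and derivative}

For $\lambda>0$ let $I^\lambda w(t)=\Gamma(\lambda)^{-1}\int_0^t(t-s)^{\lambda-1}w(s)\,\d s$, so that $I^\lambda I^{\lambda'}=I^{\lambda+\lambda'}$ on $L^1(0,T)$. Let
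\[
D^\alpha w(t)=\frac1{\Gamma(1-\alpha)}\left(\frac{w(t)}{t^\alpha}+\alpha\int_0^t\frac{w(t)-w(s)}{(t-s)^{1+\alpha}}\,\d s\right).
\]
The classical inversion formula $I^\alpha D^\alpha w=w$ (see \cite{SKM}) holds whenever
\begin{equation}\label{inv}
\int_0^T\left(\frac{|w(t)|}{t^\alpha}+\int_0^t\frac{|w(t)-w(s)|}{(t-s)^{1+\alpha}}\,\d s\right)\d t<\infty.
\end{equation}
Indeed, if $w$ is extended by zero to negative times, then
$D^\alpha w(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty(w(t)-w(t-r))r^{-1-\alpha}\d r$.
Fubini's theorem gives $I^1D^\alpha w=I^{1-\alpha}w$ a.e. Now apply $I^\alpha$ and differentiate.

\subsection{The Wiener space of fractional Brownian motion}

Let $(\Omega,\sF,\P)$ be the completed product of a space carrying the initial values and the canonical space of $B^H$.
The first factor generates $\sF_0$, and $\sF_t$ is generated by $\sF_0$ and $(B^H_s)_{s\le t}$.
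The following facts are in \cite[Chapters 1 and 5]{Nu}.

The Hilbert space $\cH$ of Wiener integrands contains the bounded measurable functions $\psi:[0,T]\to\R^l$, and for these
\begin{equation}\label{Hnorm}
\|\psi\|_\cH^2=H(2H-1)\int_0^T\!\!\int_0^T\<\psi(r),\psi(s)\>|r-s|^{2H-2}\,\d r\,\d s.
\end{equation}
There is an $(\sF_t)$-Brownian motion $W$ with $B^H_t=\int_0^tK_H(t,s)\,\d W_s$.
The integral operator with kernel $K_H$ is injective on $L^2([0,T],\R^l)$, and for a constant $c_H>0$ it is given by
\begin{equation}\label{KH}
(K_Hu)(t)=c_H\int_0^ts^\alpha I^\alpha\big(r^{-\alpha}u(r)\big)(s)\,\d s.
\end{equation}
The map $1_{[0,t]}z\mapsto K_H(t,\cdot)1_{[0,t]}z$, $z\in\R^l$, extends to a unitary operator $K_H^*:\cH\to L^2([0,T],\R^l)$.
Put $R_H=K_HK_H^*$. Then $\<1_{[0,t]}z,h\>_\cH=\<z,(R_Hh)(t)\>$, so by a monotone class argument
\begin{equation}\label{pair}
\<\psi,h\>_\cH=\int_0^T\<\psi(s),(R_Hh)'(s)\>\,\d s\qquad\text{for bounded measurable $\psi$ and $h\in\cH$.}
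\end{equation}

The Malliavin derivative $\D$, with domain $\D^{1,2}$, treats $\sF_0$-measurable variables as constants.
Its adjoint $\delta$ has domain $\Dom\subset L^2(\Omega;\cH)$, and
\begin{equation}\label{dual}
\E\<\D F,h\>_\cH=\E(F\delta(h)),\qquad F\in\D^{1,2},\ h\in\Dom.
\end{equation}
If $u=K_H^*h$ is adapted and $\E\int_0^T|u_t|^2\d t<\infty$, then $h\in\Dom$ and $\delta(h)=\int_0^T\<u_t,\d W_t\>$.

The next lemma is used only in the applications. For a process $v$ set
\[
[v]_\kappa=\sup_t\|v_t\|_2+\sup_{s<t}\frac{\|v_t-v_s\|_2}{(t-s)^\kappa}.
\]

\begin{lem}\label{frac}
Let $\kappa\in(\alpha,1]$, and let $v$ be an $\R^l$-valued progressively measurable process with $[v]_\kappa<\infty$.
Then there is $h\in\Dom$ with $R_Hh=\int_0^\cdot v_s\,\d s$, and
\[
\delta(h)=\int_0^T\<K_H^{-1}(R_Hh)(t),\d W_t\>,\qquad \|\delta(h)\|_2\le C[v]_\kappa .
\]
\end{lem}

\begin{proof}
Put $w_t=t^{-\alpha}v_t$. For $0<s<t$ we have $\|w_t-w_s\|_2\le[v]_\kappa(t^{-\alpha}(t-s)^\kappa+s^{-\alpha}-t^{-\alpha})$, whence
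\[
\frac{\|w_t\|_2}{t^\alpha}+\int_0^t\frac{\|w_t-w_s\|_2}{(t-s)^{1+\alpha}}\,\d s
\le\frac{[v]_\kappa}{t^{2\alpha}}\left(1+\frac{T^\kappa}{\kappa-\alpha}+\int_0^1\frac{r^{-\alpha}-1}{(1-r)^{1+\alpha}}\,\d r\right)=\frac{C[v]_\kappa}{t^{2\alpha}}.
\]
As $2\alpha<1$, \eqref{inv} holds a.s. By \eqref{KH}, the adapted process $u_t=c_H^{-1}t^\alpha D^\alpha w(t)$ satisfies $K_Hu=\int_0^\cdot v_s\,\d s$.
Minkowski's inequality gives $\|u_t\|_2\le C[v]_\kappa t^{-\alpha}$, which is square integrable in $t$. Take $h=(K_H^*)^{-1}u$ and use the It\^o isometry.
\end{proof}

\subsection{The Lions derivative}

Let $\sP_2$ be the space of probability measures on $\R^d$ with finite second moment, with the Wasserstein distance $\W_2$.
Write $L^2_\mu=L^2(\R^d\to\R^d,\mu)$.

\begin{defn}
A function $F:\sP_2\to\R$ is \emph{weakly $L$-differentiable} at $\mu$ if
\[
D^L_\phi F(\mu)=\lim_{\ve\downarrow0}\frac{F(\mu\circ(\mathrm{Id}+\ve\phi)^{-1})-F(\mu)}\ve
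\]
exists for all $\phi\in L^2_\mu$ and is a bounded linear functional of $\phi$. The element of $L^2_\mu$ representing it is denoted by $D^LF(\mu)$.
It is \emph{$L$-differentiable} at $\mu$ if in addition
$F(\mu\circ(\mathrm{Id}+\phi)^{-1})-F(\mu)-D^L_\phi F(\mu)=o(\nphi)$ as $\nphi\to0$.
\end{defn}

The class $C^{1,(1,0)}(\R^d\times\sP_2)$ consists of the continuous functions $F(x,\mu)$, differentiable in $x$ and $L$-differentiable in $\mu$, for which $\na F(\cdot,\mu)(x)$ and a version of $D^LF(x,\cdot)(\mu)(y)$ are jointly continuous. Vector-valued functions are treated componentwise.

We use the following chain rule \cite[Theorem 2.1(2)]{BRW}; see also \cite{Ca,RW}.
If $F$ is continuous and $L$-differentiable on $\sP_2$, and $D^LF(\mu)(y)$ is bounded and jointly continuous, then
\begin{equation}\label{chain}
\frac{\d}{\d\theta}F(\sL_{Z+\theta V})\Big|_{\theta=0}=\E\<D^LF(\sL_Z)(Z),V\>,\qquad Z,V\in L^2(\Omega;\R^d).
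\end{equation}

\section{Well-posedness and derivatives of the solution}

The results of this section are standard, and we prove them in the form needed later. Our standing assumption is that of \cite{FHSY}.
\begin{enumerate}
\item[(A1)] For each $t$, $b(t,\cdot,\cdot)\in C^{1,(1,0)}(\R^d\times\sP_2)$. The quantities
$|\na b(t,\cdot,\mu)(x)|$, $|D^Lb(t,x,\cdot)(\mu)(y)|$, $|b(t,0,\delta_0)|$ and $|\si(t)|$ are bounded by a constant $K$.
\end{enumerate}
For $Z,V\in L^2(\Omega;\R^d)$ write $b_t[Z]=b(t,Z,\sL_Z)$, $a_t[Z]=\na b(t,\cdot,\sL_Z)(Z)$, and
\[
k_t[Z](\omega,\omega')=D^Lb(t,Z(\omega),\cdot)(\sL_Z)(Z(\omega')),\qquad
G_t[Z]V=\int_\Omega k_t[Z](\cdot,\omega')V(\omega')\,\P(\d\omega').
\]
By (A1) and \eqref{chain},
\begin{equation}\label{taylor}
b_t[Z+V]-b_t[Z]=\int_0^1(a_t+G_t)[Z+\theta V]\,V\,\d\theta,\qquad
|(a_t+G_t)[Z]\,V|\le K(|V|+\E|V|).
\end{equation}
By \eqref{Hnorm}, the Wiener integral $N_t=\int_0^t\si(s)\,\d B^H_s$ satisfies $\|N_t-N_s\|_2\le K|t-s|^H$.
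Since $2H>1$, Kolmogorov's criterion gives a continuous version with $N^*=\sup_t|N_t|\in L^2(\P)$.
Let $\cS^2$ be the space of continuous adapted processes whose supremum norm is in $L^2(\P)$.

\begin{prp}\label{flow}
Assume (A1), and let $\xi,\eta\in L^2(\Omega;\R^d)$ be $\sF_0$-measurable.
Then \eqref{SDE} has a unique solution $X^\xi\in\cS^2$ starting from $\xi$, and its law depends only on $\sL_\xi$.
With $a_t=a_t[X_t^\xi]$ and $G_t=G_t[X^\xi_t]$, the linear equation
\begin{equation}\label{lin}
J_t=\eta+\int_0^t(a_s+G_s)J_s\,\d s
\end{equation}
has a unique solution $J=:\na_\eta X^\xi$ in $\cS^2$. Moreover, with $C$ independent of $\xi$ and $\eta$,
\begin{gather}
|X^\xi_t-X^\xi_s|\le C(1+|\xi|+\E|\xi|+N^*)|t-s|+|N_t-N_s|,\label{incr}\\
\sup_t\big(|X^{\xi+\eta}_t-X_t^\xi|+|J_t|\big)\le C(|\eta|+\E|\eta|),\label{lip}
\end{gather}
and for fixed $\xi$,
\begin{equation}\label{frechet}
\E\sup_t|X_t^{\xi+\eta}-X_t^\xi-J_t|=o(\|\eta\|_2)\qquad\text{as }\|\eta\|_2\to0.
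\end{equation}
\end{prp}

\begin{proof}
By \eqref{taylor}, the Picard maps of \eqref{SDE} and \eqref{lin} are contractions of $\cS^2$ for the norm $\|\sup_t\e^{-\lambda t}|V_t|\|_2$ when $\lambda>2K$.
The laws of the Picard iterates for \eqref{SDE}, started at $\xi$, depend only on $\sL_\xi$. This proves the first assertions.

Gronwall's lemma, applied first to $\E|V_t|$ and then pathwise, shows that for $V\in\cS^2$ and integrable $\zeta\ge0$,
\begin{equation}\label{gron}
|V_t|\le\zeta+K\int_0^t(|V_s|+\E|V_s|)\,\d s\ \text{ for all }t
\quad\Longrightarrow\quad\sup_t|V_t|\le C(\zeta+\E\zeta).
\end{equation}
Since $|b_t[Z]|\le K(1+|Z|+\E|Z|)$, this applies to $X^\xi$ with $\zeta=|\xi|+KT+N^*$, and \eqref{incr} follows from the equation.
It applies to $J$ and to $V=X^{\xi+\eta}-X^\xi$ with $\zeta=|\eta|$, which gives \eqref{lip}.

Finally, \eqref{gron} applies to $V-J$ with
$\zeta=\int_0^T|b_s[X_s^\xi+V_s]-b_s[X_s^\xi]-(a_s+G_s)V_s|\,\d s$.
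By \eqref{taylor}, \eqref{lip} and the Cauchy--Schwarz inequality,
\[
\E\zeta\le C\|\eta\|_2\int_0^T\!\!\int_0^1\Big(\|a_s[X^\xi_s+\theta V_s]-a_s\|_2+\|k_s[X^\xi_s+\theta V_s]-k_s[X^\xi_s]\|_{L^2(\P\otimes\P)}\Big)\d\theta\,\d s.
\]
As $\|\eta\|_2\to0$ we have $\|V_s\|_2\to0$. The derivatives of $b$ are bounded and continuous, so the double integral tends to zero by bounded convergence. This proves \eqref{frechet}.
\end{proof}

By \eqref{lip}, \eqref{frechet} and dominated convergence, $\na_\eta X^\xi$ is the $\cS^2$-limit of $(X^{\xi+\ve\eta}-X^\xi)/\ve$, so our notation agrees with \cite{FHSY}.
Together with Taylor's formula, the same two estimates give
\begin{equation}\label{smooth}
\E f(X_T^{\xi+\eta})-\E f(X_T^\xi)=\E\<\na f(X_T^\xi),\na_\eta X_T^\xi\>+o(\|\eta\|_2),\qquad f\in C_c^\infty(\R^d).
\end{equation}

\begin{prp}\label{mall}
Assume (A1). The components of $X_t=X^\xi_t$ belong to $\D^{1,2}$ and have bounded derivatives.
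For any $\cH$-valued random variable $h$, the process $Y_t=\D_{R_Hh}X_t:=(\<\D X^i_t,h\>_\cH)_{i\le d}$ is the unique solution of
\begin{equation}\label{Y}
Y_t'=a_tY_t+\si(t)(R_Hh)'(t),\qquad Y_0=0.
\end{equation}
\end{prp}

\begin{proof}
Keep the laws $\sL_{X_s}$ fixed and iterate: $Z^0_t=\xi$ and $Z^{n+1}_t=\xi+\int_0^tb(s,Z^n_s,\sL_{X_s})\,\d s+N_t$. Then $Z^n\to X$ in $\cS^2$.
Since $\|\D N_t\|_{\cH^d}\le KT^H$, the chain rule and induction give $\|\D Z_t^n\|_{\cH^d}\le KT^H\e^{Kt}$.
An $L^2$-limit of a sequence bounded in $\D^{1,2}$ lies in $\D^{1,2}$, and the derivatives converge weakly \cite[Lemma 1.2.3]{Nu}. So $\D X_t$ exists and obeys the same bound.
Differentiating \eqref{SDE} gives $\D X_t=\int_0^ta_s\D X_s\,\d s+\D N_t$.
Take the version continuous in $t$, pair it with $h(\omega)$, and use \eqref{pair}.
\end{proof}

\section{Bismut formulas for the $L$-derivative}

Fix $\mu\in\sP_2$ and an $\sF_0$-measurable $X_0$ with law $\mu$.
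For $\phi\in L^2_\mu$ and $\ve\in[0,1]$, let $X^{\ve,\phi}$ be the solution starting from $X_0+\ve\phi(X_0)$, and let $X^\mu$ be the solution starting from $X_0$.
Thus $\E f(X_T^{\ve,\phi})=(P_Tf)(\mu\circ(\mathrm{Id}+\ve\phi)^{-1})$ for $f$ in the space $\sB_b(\R^d)$ of bounded Borel functions.
The superscript $\ve$ is dropped when $\ve=0$.

\subsection{Bismut formula: a general result}

We call an integrable random variable $M^{\ve,\phi}$ a \emph{weight} if
\begin{equation}\label{weight}
\E\<\na f(X_T^{\ve,\phi}),\na_{\phi(X_0)}X_T^{\ve,\phi}\>=\E\big(f(X_T^{\ve,\phi})M^{\ve,\phi}\big),\qquad f\in C_c^\infty(\R^d).
\end{equation}
Weights come from integration by parts. Let $h\in\Dom$, and let $\Lambda\in L^2(\P)$ be $\sF_0$-measurable.
The chain rule and \eqref{dual} with $F=\Lambda f(X_T^{\ve,\phi})$ show that
\begin{equation}\label{ibp}
\Lambda\,\D_{R_Hh}X_T^{\ve,\phi}=\na_{\phi(X_0)}X_T^{\ve,\phi}\quad\Longrightarrow\quad\Lambda\,\delta(h)\text{ is a weight.}
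\end{equation}
We take $\Lambda=1$ except in Section \ref{secdeg}. The tails of a family of weights are measured by
\[
\Theta_{\ve,\phi}(r)=\sup_{\tau\in[0,\ve]}\E\big(|M^{\tau,\phi}|-r\big)^+,\qquad r>0.
\]

\begin{thm}\label{main}
Assume (A1), and let weights $M^{\ve,\phi}$ be given for all $\ve\in[0,1]$ and $\phi\in L^2_\mu$. Let $f\in\sB_b(\R^d)$.

(i) If $\lim_{R\to\infty}\lim_{\ve\downarrow0}\Theta_{\ve,\phi}(R)=0$ for every $\phi$, then $P_Tf$ is weakly $L$-differentiable at $\mu$, and
\begin{equation}\label{bismut}
D^L_\phi(P_Tf)(\mu)=\E\big(f(X_T^\mu)M^\phi\big),\qquad\phi\in L^2_\mu.
\end{equation}

(ii) If
\begin{equation}\label{UI}
\lim_{R\to\infty}\ \limsup_{\nphi\to0}\frac{\Theta_{1,\phi}(R\nphi)}{\nphi}=0,
\end{equation}
then $P_Tf$ is $L$-differentiable at $\mu$, and \eqref{bismut} holds.
\end{thm}

Since $(x-r)^+\le x^p/r^{p-1}$ for $x\ge0$, condition \eqref{UI} is satisfied as soon as, for some $p>1$,
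\begin{equation}\label{moment}
\sup_{\ve\in[0,1]}\|M^{\ve,\phi}\|_p\le C\nphi\qquad\text{whenever }\nphi\le1.
\end{equation}

The proof of the theorem rests on an estimate for the error
\[
\Delta_{\ve,\phi}(f)=\frac{\E f(X_T^{\ve,\phi})-\E f(X_T^\mu)}{\ve}-\E\big(f(X_T^\mu)M^\phi\big).
\]
We shall use that a Borel function bounded by $c$ is, almost everywhere for any given finite measure, a limit of functions in $C_c^\infty(\R^d)$ bounded by $c$.

\begin{lem}\label{key}
Let $f$ be Borel with $|f|\le1$, let $\ve\in(0,1]$ and $r>0$, and put $\Theta=\Theta_{\ve,\phi}(r)$. Then
\begin{equation}\label{keyineq}
|\Delta_{\ve,\phi}(f)|\le2r\,\E|f(X_T^\mu)|+2\Theta+\ve r(r+\Theta).
\end{equation}
\end{lem}

\begin{proof}
Let $\nu_\tau$ be the law of $X_T^{\tau,\phi}$ for $\tau\in[0,\ve]$, and suppose first that $f\in C_c^\infty(\R^d)$.
By \eqref{smooth} and \eqref{weight}, $\tau\mapsto\nu_\tau(f)$ is differentiable, and
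\begin{equation}\label{der}
\Big|\frac{\d}{\d\tau}\nu_\tau(f)\Big|=\big|\E\big(f(X_T^{\tau,\phi})M^{\tau,\phi}\big)\big|\le r\,\nu_\tau(|f|)+\Theta .
\end{equation}
The right side is at most $r+\Theta$, so $|\nu_\tau(f)-\nu_0(f)|\le\ve(r+\Theta)$.
By approximation under $\nu_\tau+\nu_0$, this last inequality holds for every Borel function bounded by $1$, and in particular for $|f|$.
Inserting it into \eqref{der}, we get
\[
\Big|\frac{\d}{\d\tau}\nu_\tau(f)\Big|\le r\,\nu_0(|f|)+\Theta+\ve r(r+\Theta),\qquad\tau\in[0,\ve].
\]
By the mean value theorem, this bounds the difference quotient in $\Delta_{\ve,\phi}(f)$. The other term is bounded by \eqref{der} at $\tau=0$.
This proves \eqref{keyineq} for smooth $f$. Approximation under $\nu_\ve+\nu_0$ and dominated convergence give the general case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $|f|\le1/2$. Choose $f_n\in C_c^\infty(\R^d)$ with $|f_n|\le1/2$ and $f_n(X_T^\mu)\to f(X_T^\mu)$ a.s. Then
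$\rho_n:=\E|(f-f_n)(X_T^\mu)|\to0$.

\emph{Step 1. Claim: the right side of \eqref{bismut} is a bounded linear functional of $\phi$.}
This is true for $f_n$, by \eqref{weight}, \eqref{lin} and \eqref{lip}.
For each $\phi$, dominated convergence gives $\E(f_n(X_T^\mu)M^\phi)\to\E(f(X_T^\mu)M^\phi)$. The claim follows from the Banach--Steinhaus theorem.

\emph{Step 2. Proof of (i).}
By \eqref{smooth} and \eqref{weight}, $\Delta_{\ve,\phi}(f_n)\to0$ as $\ve\downarrow0$.
Applying Lemma \ref{key} to $f-f_n$ with $r=R$, we obtain
\[
\limsup_{\ve\downarrow0}|\Delta_{\ve,\phi}(f)|\le2R\rho_n+2\lim_{\ve\downarrow0}\Theta_{\ve,\phi}(R).
\]
Let $n\to\infty$ and then $R\to\infty$.

\emph{Step 3. Proof of (ii).}
Again by \eqref{smooth} and \eqref{weight}, $\Delta_{1,\phi}(f_n)=o(\nphi)$.
Apply Lemma \ref{key} to $f-f_n$ with $\ve=1$ and $r=R\nphi$.
For large $R$ the last term of \eqref{keyineq} is $O(\nphi^2)$ by \eqref{UI}. Hence
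\[
\limsup_{\nphi\to0}\frac{|\Delta_{1,\phi}(f)|}{\nphi}\le2R\rho_n+2\limsup_{\nphi\to0}\frac{\Theta_{1,\phi}(R\nphi)}{\nphi}.
\]
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

We now deduce the main theorem of \cite[Section 4.2]{FHSY}.

\begin{cor}\label{source}
Assume (A1). Suppose that for all $\ve\in[0,1]$ and $\phi\in L^2_\mu$ there is $h^{\ve,\phi}\in\Dom$ with
$\D_{R_Hh^{\ve,\phi}}X_T^{\ve,\phi}=\na_{\phi(X_0)}X_T^{\ve,\phi}$, and that
$\E|\delta(h^{\ve,\phi})-\delta(h^\phi)|\to0$ as $\ve\downarrow0$. Let $f\in\sB_b(\R^d)$.

(i) The function $P_Tf$ is weakly $L$-differentiable at $\mu$, and
\[
D^L_\phi(P_Tf)(\mu)=\E\big(f(X_T^\mu)\delta(h^\phi)\big),\qquad\phi\in L^2_\mu.
\]

(ii) It is $L$-differentiable at $\mu$ if, in addition, $\E\delta(h^\phi)^2\le\tilde L\nphi^2$ for a constant $\tilde L$ and
\[
\lim_{\nphi\to0}\ \sup_{\ve\in(0,1]}\frac{\E|\delta(h^{\ve,\phi})-\delta(h^\phi)|}{\nphi}=0.
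\]
\end{cor}

\begin{proof}
By \eqref{ibp}, $M^{\ve,\phi}=\delta(h^{\ve,\phi})$ is a weight. The respective hypotheses of Theorem \ref{main} follow from
\[
\Theta_{\ve,\phi}(r)\le\sup_{\tau\in(0,\ve]}\E|\delta(h^{\tau,\phi})-\delta(h^\phi)|+\frac{\E\delta(h^\phi)^2}{r}.\qedhere
\]
\end{proof}

\begin{rem}
The theorem in \cite{FHSY} has the same conclusions. It assumes in addition that for every $s_0\in[0,T)$ there are such controls $h^{\ve,\phi}_{s_0}$ with $R_Hh^{\ve,\phi}_{s_0}=0$ on $[0,s_0]$ and $\int_0^1\|\delta(h_{s_0}^{\tau,\phi})\|_2\,\d\tau<\infty$.
These hypotheses are therefore unnecessary.
\end{rem}

\subsection{Bismut formula: the non-degenerate case}

We add the H\"older conditions of \cite{FHSY}.
\begin{enumerate}
\item[(A2)] There are $\tilde K>0$, $\alpha_0,\alpha_1\in(H-\frac12,1]$ and $\beta_0,\gamma_0\in(1-\frac1{2H},1]$ with the following properties.

(i) For all values of the arguments,
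\begin{align*}
&|\na b(t,\cdot,\nu)(x)-\na b(s,\cdot,\nu')(x')|+|D^Lb(t,x,\cdot)(\nu)(y)-D^Lb(s,x',\cdot)(\nu')(y')|\\
&\qquad\le\tilde K\big(|t-s|^{\alpha_0}+|x-x'|^{\beta_0}+|y-y'|^{\gamma_0}+\W_2(\nu,\nu')\big).
\end{align*}

(ii) Each $\si(t)$ is an invertible square matrix, and $|\si^{-1}(t)-\si^{-1}(s)|\le\tilde K|t-s|^{\alpha_1}$.
\end{enumerate}

\begin{thm}\label{nondeg}
Assume (A1) and (A2). For all $\mu\in\sP_2$ and $f\in\sB_b(\R^d)$, the function $P_Tf$ is $L$-differentiable at $\mu$, and
\begin{equation}\label{explicit}
D^L_\phi(P_Tf)(\mu)=\E\left(f(X_T^\mu)\int_0^T\<K_H^{-1}(R_Hh^\phi)(t),\d W_t\>\right),\qquad\phi\in L^2_\mu.
\end{equation}
Here $h^\phi\in\Dom$ is determined by
\[
(R_Hh^\phi)(t)=\frac1T\int_0^t\si^{-1}(s)\Big(\na_{\phi(X_0)}X_s^\mu+s\,G_s[X_s^\mu]\na_{\phi(X_0)}X_s^\mu\Big)\d s.
\]
\end{thm}

To apply Lemma \ref{frac} we need regularity in time along a single solution. Put
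\[
\beta=\min\{\beta_0,\gamma_0,1/2\},\qquad\kappa=\min\{\alpha_0,\alpha_1,\beta H\}.
\]
Since $H<1$, we have $\beta>1-\frac1{2H}$, and so $\kappa>\alpha$.
The derivatives of $b$ are bounded, so (A2)(i) remains true with $\beta$ in place of $\beta_0$ and $\gamma_0$, after enlarging $\tilde K$.

\begin{lem}\label{holder}
Assume (A1) and (A2)(i). In the notation of Proposition \ref{flow},
\[
[J]_\kappa+[GJ]_\kappa\le C\|\eta\|_2,\qquad
\E\big(|a_t-a_s|^2\,\big|\,\sF_0\big)\le C(1+|\xi|)|t-s|^{2\kappa},
\]
where $C$ is independent of $\eta$ and depends on $\xi$ only through an upper bound for $\|\xi\|_2$.
\end{lem}

\begin{proof}
Write $X=X^\xi$. Since $N$ is independent of $\sF_0$, \eqref{incr} gives
\[
\E(|X_t-X_s|^2\,|\,\sF_0)\le C(1+|\xi|)^2|t-s|^{2H},\qquad
\W_2(\sL_{X_t},\sL_{X_s})\le\|X_t-X_s\|_2\le C|t-s|^H.
\]
Now (A2)(i), Jensen's inequality and $2\beta\le1$ yield the estimate for $a$, and also
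\[
\|k_t[X_t]-k_s[X_s]\|_{L^2(\P\otimes\P)}\le C|t-s|^\kappa .
\]
By \eqref{lin} and \eqref{lip}, $[J]_1\le C\|\eta\|_2$. Hence $\|G_tJ_t\|_2\le C\|\eta\|_2$, and by the Cauchy--Schwarz inequality
\[
\|G_tJ_t-G_sJ_s\|_2\le\|k_t[X_t]-k_s[X_s]\|_{L^2(\P\otimes\P)}\|J_t\|_2+K\|J_t-J_s\|_2\le C|t-s|^\kappa\|\eta\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
Take $\xi=X_0+\ve\phi(X_0)$ and $\eta=\phi(X_0)$, and put $v_t=T^{-1}\si^{-1}(t)(J_t+tG_tJ_t)$.
By Lemma \ref{holder} and (A2)(ii), $[v]_\kappa\le C\nphi$, where $C$ is uniform over $\ve\in[0,1]$ and bounded sets of $\phi$.
Lemma \ref{frac} provides $h^{\ve,\phi}\in\Dom$ with $(R_Hh^{\ve,\phi})'=v$ and $\|\delta(h^{\ve,\phi})\|_2\le C\nphi$.

By \eqref{lin}, the process $Y_t=(t/T)J_t$ solves $Y'=aY+\si v$ with $Y_0=0$.
So Proposition \ref{mall} gives $\D_{R_Hh^{\ve,\phi}}X_T^{\ve,\phi}=J_T$, and $\delta(h^{\ve,\phi})$ is a weight by \eqref{ibp}.
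Thus \eqref{moment} holds with $p=2$, and Theorem \ref{main}(ii) applies.
\end{proof}

\begin{rem}
In \cite[Section 4.3]{FHSY} this result is proved under a further assumption (A3), that $D^Lb$ has bounded continuous derivatives in all four variables.
That (A3) can be dropped is due to Chen and Zhang \cite{CZ}.
Here it never enters, because the difference $\delta(h^{\ve,\phi})-\delta(h^\phi)$ is never estimated.
\end{rem}

\subsection{Bismut formula: the degenerate case}\label{secdeg}

Let $d=m+l$, and write $x=(x^{(1)},x^{(2)})\in\R^m\times\R^l$. For matrices $A\in\R^{m\times m}$ and $B\in\R^{m\times l}$, consider the following case of \eqref{SDE}:
\begin{equation}\label{degSDE}
\begin{cases}
\d X_t^{(1)}=(AX^{(1)}_t+BX_t^{(2)})\,\d t,\\
\d X_t^{(2)}=b^{(2)}(t,X_t,\sL_{X_t})\,\d t+\si_0(t)\,\d B^H_t.
\end{cases}
\end{equation}
\begin{enumerate}
\item[(C)] The coefficients of \eqref{degSDE} satisfy (A1) and (A2)(i), the $l\times l$ matrix $\si_0$ satisfies (A2)(ii), and
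\[
U=\int_0^T\frac{s(T-s)}{T^2}\,\e^{(T-s)A}BB^*\e^{(T-s)A^*}\d s\quad\text{is invertible.}
\]
\end{enumerate}
This is implied by (C1), (C2) and the controllability condition in \cite[Section 4.4]{FHSY}. The second order condition (C3) of that paper is not assumed.

In the notation of Proposition \ref{flow}, define $g=(g^{(1)},g^{(2)})$ and $v$ by
\begin{align}
g_t^{(2)}&=\frac{T-t}T\eta^{(2)}-\frac{t(T-t)}{T^2}B^*\e^{(T-t)A^*}U^{-1}\Big(\e^{TA}\eta^{(1)}+\int_0^T\frac{T-s}T\e^{(T-s)A}B\eta^{(2)}\d s\Big),\nonumber\\
g_t^{(1)}&=\e^{tA}\eta^{(1)}+\int_0^t\e^{(t-s)A}Bg_s^{(2)}\,\d s,\nonumber\\
v_t&=\si_0^{-1}(t)\big(a_tg_t+G_tJ_t-g_t'\big)^{(2)}.\label{vdeg}
\end{align}

\begin{thm}\label{deg}
Assume (C). For all $\mu\in\sP_2$ and $f\in\sB_b(\R^d)$, the function $P_Tf$ is $L$-differentiable at $\mu$.
Formula \eqref{explicit} holds with $R_Hh^\phi=\int_0^\cdot v_s\,\d s$, where $v$ is given by \eqref{vdeg} for $\xi=X_0$ and $\eta=\phi(X_0)$.
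The It\^o integral in \eqref{explicit} belongs to $L^{4/3}(\P)$.
If $\int(1+|x|)|\phi(x)|^2\mu(\d x)<\infty$, then moreover $h^\phi\in\Dom$.
\end{thm}

\begin{proof}
Take $\xi=X_0+\ve\phi(X_0)$ and $\eta=\phi(X_0)$.
We have $g_0=\eta$ and $g_T^{(2)}=0$, and the definition of $U$ gives $g^{(1)}_T=0$.
The first component of $ag+GJ-g'$ vanishes, so $\si v=ag+GJ-g'$. By \eqref{lin}, $Y=J-g$ therefore satisfies
\begin{equation}\label{steer}
Y'=aY+\si v,\qquad Y_0=0,\qquad Y_T=J_T.
\end{equation}

Put $\Lambda=(1+|\xi|)^{1/2}\ge1$. Since $g_t$ is a smooth deterministic matrix function of $t$ applied to $\eta$, Lemma \ref{holder} gives
\[
[v/\Lambda]_\kappa\le C\|\eta\|_2,\qquad [v]_\kappa\le C\|\Lambda\eta\|_2,
\]
uniformly over $\ve\in[0,1]$ and bounded sets of $\phi$. The factor $\Lambda$ comes only from the term $(a_t-a_s)g_t$, which is estimated by conditioning on $\sF_0$.

Lemma \ref{frac} provides $\tilde h\in\Dom$ with $(R_H\tilde h)'=v/\Lambda$. Set $h^{\ve,\phi}=\Lambda\tilde h$.
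By \eqref{steer} and Proposition \ref{mall}, $\Lambda\D_{R_H\tilde h}X_T^{\ve,\phi}=J_T$. Hence, by \eqref{ibp},
\[
M^{\ve,\phi}=\Lambda\delta(\tilde h)=\int_0^T\<K_H^{-1}(R_Hh^{\ve,\phi})(t),\d W_t\>
\]
is a weight. The second equality holds because $\Lambda$ is $\sF_0$-measurable.
H\"older's inequality gives $\|M^{\ve,\phi}\|_{4/3}\le\|\Lambda\|_4\|\delta(\tilde h)\|_2\le C\nphi$.
Thus \eqref{moment} holds with $p=4/3$, and Theorem \ref{main}(ii) applies.
For the last assertion, take $\ve=0$ and apply Lemma \ref{frac} to $v$ itself.
\end{proof}

We end by explaining why the last assertion carries a moment condition.

\begin{rem}\label{counter}
The degenerate theorem of \cite{FHSY} also states that $h^\phi\in\Dom$ for every $\phi\in L^2_\mu$. This can fail.
Take $m=l=1$, $A=0$, $B=\si_0=1$ and $b^{(2)}=\sin x^{(1)}$.
Let $\mu\in\sP_2$ be carried by the points $(0,n)$, $n\ge1$, with masses $p_n>0$, and let $\phi(0,n)=(c_n,0)$.
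On $\{X_0=(0,n)\}$ we have $X^{(1)}_t=nt+z_n(t)$, with $z_n(0)=0$ and $|z_n'|\le T+\sup_t|B^H_t|$. On this event $v=c_nv^n$, where
\[
v^n_t=q(t)\cos(nt+z_n(t))-q''(t)
\]
and $q$ is the polynomial $g^{(1)}$ corresponding to $\eta=(1,0)$. In particular $q(0)=1$.

Fix a path of $B^H$. By the Arzel\`a--Ascoli theorem and the Riemann--Lebesgue lemma, the uniformly bounded functions $v^n+q''$ tend weakly to zero, while their squared $L^2$ norms tend to $\frac12\int_0^Tq^2\,\d t>0$.
So $(v^n)$ has no subsequence converging in $L^1(0,T)$.
On the other hand, $u\mapsto(K_Hu)'$ is compact from $L^2$ to $L^1$, by \eqref{KH} and the compactness of $I^\alpha$ on $L^1(0,T)$.
It follows that $\|K_H^{-1}\int_0^\cdot v_s^n\,\d s\|_{L^2}\to\infty$, and by Fatou's lemma the second moments $m_n$ of these norms tend to infinity.

Choose $c_n$ with $\sum p_nc_n^2<\infty$ and $\sum p_nc_n^2m_n=\infty$.
Then $\phi\in L^2_\mu$ but $\E\|h^\phi\|_\cH^2=\infty$, so $h^\phi\notin\Dom$.
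By Theorem \ref{deg}, the $L$-differentiability and formula \eqref{explicit} hold nevertheless.
\end{rem}

\end{document}
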